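# A Komlós–Major–Tusnády theorem for general one-dimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the mean exit times of two one-dimensional diffusions in natural scale differ by at most $u$. We show that they can be coupled over a time $Nu$ so that their uniform distance is at most a power of $\log N$ times the distance travelled in time $u$. The speed measures need no regularity, so sticky points, singular coefficients and birth–death chains are all allowed, and the constants are absolute. As a consequence, the natural Markov chain approximation of mesh $h$ converges on path space at rate $h$, up to logarithms, in every Wasserstein distance. This exponent is optimal. The best previous rate for general diffusions was $h^{1/2-}$.

## 1. Introduction

### Setting

Let $B$ be Brownian motion with generator $d^2/dx^2$ and occupation densities $\ell_s^z$. A *speed measure* is a locally finite Borel measure $m$ on an open interval $I$. The associated process is
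$$X_t=B_{A^{-1}(t)},\qquad A_s=\int_I\ell^z_s\,m(dz),$$
absorbed if it reaches an endpoint of $I$. We also allow a finite endpoint to belong to $I$, in which case $B$ is reflected there.

Every regular diffusion without killing has this form in natural scale. Atoms of $m$ are sticky points. If $m$ is carried by a discrete set, then $X$ is a birth–death chain [Sto]. We write
$$W_p^T(X,Y)=\inf_{\text{couplings}}\Big\|\sup_{t\le T}|X_t-Y_t|\Big\|_p .$$
This bounds the bias of every path functional that is 1-Lipschitz in the uniform norm.

### Previous results

Meier, Li and Zhang [MLZ] approximate a sticky diffusion by a continuous-time Markov chain and propose to simulate paths from that chain. For smooth coefficients and one sticky boundary, they prove second-order convergence of fixed-time expectations and first-passage probabilities. Related schemes, also analysed at fixed times, appear in [BH, JH].

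For whole paths of general diffusions, the best rates I know of assume $m(dx)\ge c_0\,dx/(1+x^2)$. For every $\eta>0$:

* Ankirchner, Kruse and Urusov [AKU] obtain $W_p^T=O(h^{1/2-\eta})$ for a random walk with time step $h^2$.
* Anagnostakis, Lejay and Villemonais [ALV] obtain $W_p^T=O(h^{\min(1/2,\,2/p)-\eta})$ for a walk on a grid whose cells have length times mass at most $h^2$.

Both use Skorokhod embeddings, which cannot beat $h^{1/2}$ even for Brownian motion. For Brownian motion the true rate is $h\log(1/h)$, by the theorem of Komlós, Major and Tusnády [KMT], whose proof uses independent increments. Refined couplings are known for Euler-type schemes with regular coefficients [AJK, CG, Da]. Couplings for chains with smooth innovation densities are given in [KKM]. These results do not cover sticky points or irregular speed measures.

### New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $m,\tilde m$ be speed measures on $I$, and let $u,r>0$ satisfy:*

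*(a) $\tilde m-m=\rho''$ for a function $\rho$ with $|\rho|\le u$;*

*(b) $r\,m(J)\ge u$ for every open interval $J\subset I$ of length $r$.*

*Let $X,\tilde X$ be the associated processes, with $B$ started at the same point. For every $N\ge2$ they can be coupled so that*
$$P\Big(\sup_{t\le Nu}|X_t-\tilde X_t|>Cr(\log N)^{50}\Big)\le \frac1N .$$
*Moreover, $W_p^T(X,\tilde X)\le Cr\,\big(p\log(2+T/u)\big)^{50}$ for all $p\ge 1$ and $T>0$.*

At a reflecting endpoint, (a) is read with $\rho'=0$ outside $I$. For open $I$, condition (a) says, up to a factor 2, that mean exit times from compact intervals differ by at most $u$. Condition (b) says that $X$ travels a distance of order at most $r$ in time $u$.

Now take a locally finite grid $\{x_i\}\subset I$ that contains the reflecting endpoints and cuts $I$ into bounded open cells. Let $\phi_i$ be the piecewise linear hat function at $x_i$. Let $Y$ be the chain that jumps from $x_i$ to $x_{i\pm1}$ at rate
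$$\Big(|x_{i\pm1}-x_i|\int\phi_i\,dm\Big)^{-1}.$$
A non-reflecting endpoint of $I$ that bounds a cell is an absorbing state. If $X_0=x$ lies inside a cell, then $Y$ starts at an end of that cell, with mean $x$.

Say that the grid has *mesh $h$* if the mean exit time of $X$ from each cell is at most $h^2$. This holds if each cell has length times mass at most $h^2$.

**Corollary 2.** *Let the grid have mesh $h$, and let $p\ge1$ and $T>0$.*

1. *If $m\ge c_0\,dx$, then $W_p^T(X,Y)\le Cc_0^{-1/2}\,h\,\big(p\log(2+T/h^2)\big)^{50}$.*
2. *If $m\ge c_0\,dx/(1+x^2)$, then $W_p^T(X,Y)=O(h^{1-\eta})$ for every $\eta>0$.*
3. *If $I$ is bounded and $m\ge c_0\,dx$ is finite, there is a chain with at most $2n$ states and $W_p^T=O(n^{-1}\log^{50}n)$. Every process with $2n$ states has $W_1^T\ge c_1/n$, where $c_1>0$ depends only on $X$ and $T$.*

The theorem also applies to the scheme of [MLZ] itself.

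**Corollary 3.** *Let $X$ be a diffusion on $[0,1]$ with $C^3$ drift and positive $C^4$ diffusion coefficient, sticky at $0$ and absorbed at $1$. Let $Y$ be Scheme 2 of [MLZ] on the uniform grid of spacing $h$. If both start at $0$, then $W_p^T(X,Y)=O(h\log^{50}(1/h))$.*

The exponent 50 has not been optimised, and I do not know whether 1 is attainable. The coupling is not constructive. The particular walks of [AKU, ALV], which have deterministic holding times, are not covered.

### Idea of the proof

Take $u=r=1$. If both processes are driven by the same Brownian motion, their clocks typically drift apart by $\sqrt N$. We instead interpolate between the speed measures and differentiate the expectation of a test function.

The derivative is a sum of small time shifts, each of which moves the entire future of the path. We show that, on average, such a shift costs no more than a local modification.

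The tool is an integration by parts formula that converts a time shift into multiplication by a random variable, and back (Section 4). Applying it to later stretches of path of doubling lengths makes the shift fade away (Section 5). The formula comes from growing an excursion continuously from its tips (Section 3).

Stein kernels were first used for strong approximation by Chatterjee [Ch]. Leaf growth of random trees goes back to Luczak and Winkler [LW]. Monotone growth of the Brownian tree with given height appears in Curien, Fleurat and Twigt [CFT]. What we need in addition is a moment bound valid for every speed measure.

## 2. Reduction to a differential inequality

In Sections 2–6, $c$ and $C$ are positive absolute constants. We may assume that $N$ is a large integer. Put $L=\lceil10\log N\rceil$.

If $Z\ge0$ and $\|Z\|_L\le z$, then $E[Z;Z>ez]\le ez\,e^{-L}$. Hence, for bounded $\Phi\ge0$,
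$$E[Z\Phi]\le ez\,\big(E\Phi+e^{-L}\sup\Phi\big).\tag{2.1}$$

**Normalisation.** If $|I|\le r$ there is nothing to prove. Otherwise, remove reflecting endpoints by unfolding: extend $m,\tilde m,\rho$ by reflection, doubling the atoms at the reflection points. This preserves (a) and gives (b) with $2r$ in place of $r$. The folding map is 1-Lipschitz, so we may take $I$ open.

A tent function $(3r-|z-x|)_+$ supported in $I$ has $m$-integral at least $6u$. By (a), its $\tilde m$-integral differs from its $m$-integral by at most $4u$. So (b) holds for both measures with $7r$ in place of $r$.

Rescale space and time, and write $m_0=m$, $m_1=\tilde m$. We may then assume that $B_0=0$ and
$$|\rho|\le1,\qquad m_i(J)\ge1\ \text{ for all open unit intervals }J\subset I.\tag{2.2}$$
Let $m_\theta=(1-\theta)m_0+\theta m_1$, with clock $A^\theta$ and process $X^\theta$.

**Lemma 4.** *Assume (2.2). For every starting point $x$ and every $\theta\in[0,1]$:*

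1. *The probability that $B$, stopped on leaving $I$, gets farther than $y$ from $x$ before $A^\theta$ exceeds $t$ is at most $Ce^{t-cy}$.*
2. *$E(A^0_\sigma+A^1_\sigma)\le2EA^\theta_\sigma+2$ for every stopping time $\sigma$ not exceeding the exit time from $I$.*

*Proof.* Suppose $(z-1,z+1)\subset I$, and run $B$ from $z$ until it leaves this interval. Its local time at any $z'$ with $|z'-z|<1/2$ satisfies $Ee^{-\ell^{z'}}\le e^{-c}$. By (2.2) and Jensen's inequality, the increment of $A^\theta$ satisfies the same bound. To travel a distance $y$ in a given direction, $B$ must complete at least $y-2$ such exits in succession. The strong Markov property and Markov's inequality give the first claim.

By the Itô–Tanaka formula, $\rho(B)-(A^1-A^0)$ is a local martingale. Also $A^0+A^1=2A^\theta+(1-2\theta)(A^1-A^0)$. The second claim follows by localisation and monotone convergence. ∎

Fix a smooth probability density $\chi$ supported in $(0,1)$. Let $\bar X$ denote $X$ truncated to $[-N^2,N^2]$. Define $\Pi(X)\in\mathbb R^N$ by
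$$\Pi_k(X)=\int\chi(t-k)\bar X_t\,dt,\qquad 0\le k<N.$$
Write $|\cdot|_1$ for the $\ell^1$ norm. The main estimate is the following.

**Proposition 5.** *Assume (2.2) with $I=\mathbb R$. Assume that $m_0,m_1$ have smooth positive densities and give mass at most $N^6$ to each unit interval. If $f\in C^2(\mathbb R^N)$ has bounded first and second derivatives and $0<\theta<1$, then*
$$\Big|\frac d{d\theta}Ef(\Pi(X^\theta))\Big|\le CL^{50}\,E|\nabla f(\Pi(X^\theta))|_1+N^{-2}\sup|\nabla f|_1 .$$

*Proof of Theorem 1 from Proposition 5.*

**Step 1: smooth measures.** Assume the hypotheses of the proposition, and let $\delta=CL^{50}$ be its constant. For a nonempty closed set $\mathcal K\subset\mathbb R^N$, mollify the $\ell^\infty$ distance to $\mathcal K$. This gives a function $d$ within 1 of that distance, with $|\nabla d|_1\le1$ and bounded second derivatives.

Let $\psi$ be smooth, with $-1\le\psi'\le0$, equal to 1 on $(-\infty,1]$ and to 0 on $[3,\infty)$. The functions $f_\theta=\psi(d-\theta\delta)$ satisfy $\partial_\theta f_\theta\ge\delta|\nabla f_\theta|_1$. Therefore
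$$Ef_0(\Pi(X^0))\le Ef_1(\Pi(X^1))+N^{-2}.\tag{2.3}$$

**Step 2: removing smoothness.** Suppose only that (2.2) holds, that $I=\mathbb R$, and that open unit intervals have mass at most $N^6-1$. Convolve both measures with a mollifier of width $\epsilon$ and add $\epsilon\,dx$. Step 1 applies to the resulting measures.

As $\epsilon\to0$, the clocks converge locally uniformly, by continuity of local time. Hence $\Pi_k=\int\chi(A_s-k)\bar B_s\,dA_s$ converges almost surely, and (2.3) persists. So for all closed $\mathcal K$,
$$P(\Pi(X^0)\in\mathcal K)\le P\big(\operatorname{dist}(\Pi(X^1),\mathcal K)\le\delta+4\big)+N^{-2}.$$
By Strassen's theorem [Str], the two vectors can be coupled to lie within $\delta+4$ of each other, except with probability $N^{-2}$. Extend this to a coupling of the paths.

By Lemma 4, with probability $1-O(N^{-2})$ neither path is truncated on $[0,N]$, and both oscillate by at most $CL$ on each $[k,k+1]$. So the paths stay within $CL^{50}$ of each other on $[0,N]$, except with probability $O(N^{-2})$.

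**Step 3: the general case.** Put $\bar m=m_0+m_1$ and $\bar A=A^0+A^1$. Let $b$ be the largest point of $[0,N^2]\cap\bar I$ with $\bar m([0,b))\le N^5$. Define $a\le0$ symmetrically. Let $Z^i$ be obtained from $X^i$ by stopping $B$ when it hits $\{a,b\}$. We claim that
$$P\Big(\sup_{t\le N}|X^i_t-Z^i_t|>1\Big)=O(N^{-2}).\tag{2.4}$$

By symmetry, consider $b$. If $b$ is an endpoint of $I$, the process is absorbed there. If $b=N^2$, use Lemma 4. Otherwise $\bar m([0,b])\ge N^5$.

In the last case, let $\sigma$ be the first time after hitting $b$ that $|B-b|=1$. Before $\sigma$, the path visits each $z\in[0,b]$ and then moves distance $1/2$ from it. So $\ell^z_\sigma$ dominates an exponential variable of mean $1/4$. By Jensen's inequality, the probability that $\sigma$ precedes the exit from $I$ and $\bar A_\sigma\le N^3$ is at most $e/(1+N^2/4)$.

On the other hand, by Lemma 4, the probability that $\bar A$ exceeds $N^3$ before $A^i$ exceeds $N$ is $O(N^{-2})$. This proves (2.4).

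If $a=0$, $b=0$ or $b-a\le1$, then $|Z^0-Z^1|\le 1$ and we are done. Otherwise $|\rho'|\le3N^5$ on $(a,b)$. Extend $\rho|_{(a,b)}$ by constants to a continuous function $\hat\rho$ on $\mathbb R$, and set
$$\hat m_0=m_0|_{(a,b)}+4N^5(\delta_a+\delta_b)+dx|_{\mathbb R\setminus(a,b)},\qquad \hat m_1=\hat m_0+\hat\rho''.$$
Step 2 applies to these measures. They agree with $m_0,m_1$ on $(a,b)$, so they have the same stopped processes $Z^i$. They also satisfy (2.4), because both have atoms of mass at least $N^5$ at $a$ and $b$. Gluing the couplings proves the first assertion of the theorem.

**Step 4: Wasserstein distance.** Take $N=(2+T)^{2p}$. By Lemma 4, $\|\sup_{t\le T}|X^i_t|\|_{2p}\le C(p+T)$. So the exceptional event contributes at most $C(p+T)N^{-1/(2p)}\le Cp$ to $W_p^T$. ∎

Sections 3–6 prove Proposition 5.

## 3. Growing an excursion

Let $|\omega|$ denote the duration of a finite path. Write $\omega\preceq\omega'$ if $\omega$ is obtained from $\omega'$ by deleting a Borel set $\mathcal D$ of times and closing the gaps. That is, $|\omega|=|\omega'|-|\mathcal D|$, and $\omega(t-|\mathcal D\cap[0,t]|)=\omega'(t)$ for almost every $t\notin\mathcal D$.

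In this section $m$ is any speed measure with a positive continuous density. Let $\mathbf N_{a,b}$ be the law of an excursion above $a$ conditioned to have maximum $b$. We use two classical decompositions ([Wi], [RY, Ch. XII]). They pass from Brownian motion to $X$ by time change.

**(W1)** A first passage from $x$ down to $w$ is the concatenation of its excursions above the running minimum. Their bases and maxima $(a,b)$ form a Poisson process of intensity $da\,db/(b-a)^2$ on $\{w<a<x,\ b>a\}$. Given these, the excursions are independent with laws $\mathbf N_{a,b}$.

Define a *crossing* of $(a,b)$ as the path from $b$ down to $a$ built as in (W1), keeping only the excursions that stay below $b$.

**(W2)** Under $\mathbf N_{a,b}$, the part after the maximum and the time reversal of the part before it are independent crossings of $(a,b)$.

The local time of a crossing at $z$ is exponential with mean $(z-a)(b-z)/(b-a)$. So its mean duration is
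$$\kappa(a,b)=\int_{z>a}\Big[(z-a)-\frac{(z-a)^2}{b-a}\Big]_+m(dz).\tag{3.1}$$
By Minkowski's inequality, the duration has $L^p$ norm at most $p\,\kappa(a,b)$. For $b\le a$, crossings and excursions are empty and $\kappa=0$.

**Lemma 6.** *Let $a\le b<b'$ and $p\ge1$. There is a coupling $\mathsf e\preceq\mathsf e'$ of $\mathbf N_{a,b}$ and $\mathbf N_{a,b'}$ such that*
$$\big\||\mathsf e'|-|\mathsf e|\big\|_p\le Cp\,\big(\kappa(a,b')-\kappa(a,b)\big).$$

*Proof.* By (W2), it suffices to couple crossings. We use a branching process in which a node of type $(a,b,b')$ has weight $\delta=\kappa(a,b')-\kappa(a,b)$.

To generate its children, take a Poisson process of intensity $dx\,dy'/(y'-x)^2$ on $\{a<x<y'<b'\}$. For a point with $x\ge b$, put $y=x$. For a point with $x<b$, define $y$ by
$$\frac1{y-x}-\frac1{b-x}=\frac1{y'-x}-\frac1{b'-x}.\tag{3.2}$$
Each point gives two children of type $(x,y,y')$.

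We have $y<y'$. The pairs $(x,y)$ with $x<b$ form a Poisson process of intensity $dx\,dy/(y-x)^2$ on $\{a<x<y<b\}$. So by (W2), independent monotone couplings of the children's crossings concatenate to a monotone coupling of the parent's crossings.

Put $\delta(x)=\kappa(x,b')-\kappa(x,b)$. This is the expected total weight of the children with base above $x$. It decreases continuously from $\delta$ to $0$.

A child with base $x$ has weight at most $\delta(x)$. This is clear for $x\ge b$. For $x<b$ it follows from (3.2), because $\kappa(x,y)$ is a convex function of $-1/(y-x)$ by (3.1). Consequently, if $\Psi(s)/s$ is nonnegative and nondecreasing, then
$$E\sum_{\text{children }v}\Psi(\delta_v)\le\int\frac{\Psi(\delta(x))}{\delta(x)}\,(-d\delta(x))=\int_0^\delta\frac{\Psi(s)}s\,ds.\tag{3.3}$$

Let $Z_n$ be the total weight of generation $n$. We claim that
$$Ee^{tZ_n}\le(1-2t\delta)^{-1/2}\qquad\text{for }0\le 2t\delta<1.$$
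This holds for $n=0$. Assume it for $n$ and all types. Children come in pairs, so the exponential formula for Poisson processes and (3.3) give
$$\log Ee^{tZ_{n+1}}\le\frac12E\sum_v\frac{2t\delta_v}{1-2t\delta_v}\le\int_0^\delta\frac{t\,ds}{1-2ts}=-\frac12\log(1-2t\delta).$$
This proves the claim. Hence $\|Z_n\|_p\le Cp\delta$ for all $n$.

For each node of generation $n$, of type $(x,y,y')$, couple the two crossings crudely: delete from the crossing of $(x,y')$ all excursions with maximum at least $y$. Concatenating gives a coupling at the root. Let $\Delta_n$ be its total deleted time.

Given the first $n$ generations, $\Delta_n$ has mean $Z_n$. The time deleted at each node is part of a Poisson sum, whose total is the duration of the larger crossing. So the conditional variance of $\Delta_n$ is at most $4\sum_v\kappa(x_v,y_v')^2$, summed over generation $n$.

Apply (3.3) with $b=a$ and $\Psi(s)=s^2$. It shows that this last sum has expectation at most $2^{-n}\kappa(a,b')^2$. Thus $\Delta_n-Z_n\to0$ in $L^2$. The sequence is bounded in every $L^q$, so it also tends to $0$ in $L^p$. Take $n$ large. ∎

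## 4. Pieces of path

From now on, assume the hypotheses of Proposition 5 and fix $\theta\in(0,1)$. Write $m=m_\theta$, $X=X^\theta$, $\nu=m_1-m_0$ and
$$M_t=\int_0^t\frac{d\nu}{dm}(X_s)\,ds.$$
This is $A^1-A^0$ read on the clock of $X$. For a finite path $\omega$, let $M(\omega)$ be the same integral along $\omega$.

A *piece of scale $\tau$* is $X$ run for an independent exponential time $T$ of mean $\tau$. Its *skeleton* $(x,w,y)$ consists of its starting point, minimum and endpoint. We write $\mathbf P,\mathbf E,\mathbf{Var}$ for conditioning on the skeleton.

We use the decomposition at the minimum [Wi, PY]. Under $\mathbf P$, the part before the minimum and the time reversal of the part after it are independent *descents*, from $x$ to $w$ and from $y$ to $w$ respectively. A descent is $X$ run until the hitting time $H_w$, with its law tilted by $e^{-H_w/\tau}$.

Let $\varphi$ be the positive decreasing solution of $\varphi''=\varphi m/\tau$. It is convex, and $\varphi,\varphi'\to0$ at $+\infty$. By Doob's transform, a descent is an ordinary first passage of the diffusion with scale function $\int\varphi^{-2}$ and speed measure $\varphi^2m$. So by (W1), under $\mathbf P$ the piece is built from a Poisson process of excursions, to which Section 3 applies in the new scale.

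Since $\varphi$ and $|\varphi'|$ are decreasing, for $z\ge w$ we have
$$\int_z^\infty\varphi^2dm\le\tau\varphi(z)|\varphi'(z)|,\qquad q(z):=\varphi(z)|\varphi'(z)|\int_w^z\varphi^{-2}\le1.\tag{4.1}$$

**Lemma 7.** *$|\mathbf EM|\le C(1+\mathbf ET/\tau)$.*

*Proof.* A descent from $x$ to $w$ has expected occupation measure $U\,dm$, where
$$U(z)=\varphi(z)^2\int_w^{z\wedge x}\varphi^{-2}\quad\text{for }z\ge w,\qquad U(z)=0\quad\text{for }z<w.$$
The derivative $U'$ jumps by $+1$ at $w$ and by $-1$ at $x$. On $(w,x)$,
$$U''=2Um/\tau-2(1-q)|\varphi'|/\varphi\le2Um/\tau.$$
On $(x,\infty)$, $U'$ increases from $-2q(x)\ge-2$ to $0$.

So the signed measure $U''$ has total mass zero, and its positive part has mass at most $3+2\tau^{-1}\int U\,dm$. Since $\rho$ and $\rho'$ are bounded, we may integrate by parts:
$$\Big|\int U\,d\nu\Big|=\Big|\int\rho\,U''\Big|\le6+\frac4\tau\int U\,dm .$$
Add the bounds for the two descents. ∎

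Call a skeleton *good* if $\mathbf Ee^{T/2\tau}\le e^L$. From any starting point this fails with probability at most $2e^{-L}$. A good skeleton has $\mathbf ET\le2L\tau$.

Fix a skeleton. Consider measurable functions $F,D,\Gamma$ of the piece, with $F$ integrable, $D$ and $\Gamma$ bounded, and $\Gamma\ge0$. Call $(F,D,\Gamma)$ *admissible* if there is a finite constant $c_F$ such that, whenever $\omega\preceq\omega'$ and $\Delta=|\omega'|-|\omega|$,
$$|F(\omega')-F(\omega)-D(\omega')\Delta|\le\Gamma(\omega')\Delta+c_F\Delta^2 .$$
Thus $D$ is the response of $F$ to inserted time, up to an error $\Gamma$.

**Lemma 8 (integration by parts).** *Let the skeleton be good, and let $g$ be bounded with $\mathbf Eg=0$. There is a function $g^\sharp$ with $\|g^\sharp\|_\infty\le CL^2\tau\|g\|_\infty$ such that, for all admissible triples,*
$$\big|\mathbf E[gF]-\mathbf E[g^\sharp D]\big|\le CL^2\tau\|g\|_\infty\Big(\mathbf E\Gamma+e^{-L}(\sup\Gamma+\sup|D|)\Big).$$

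*Proof.* Put $\mathcal N(\Phi)=\mathbf E|\Phi|+e^{-L}\sup|\Phi|$. We first prove the Poincaré inequality
$$\mathbf E|F-\mathbf EF|\le\Lambda\,\mathcal N(|D|+\Gamma),\qquad\Lambda=CL^2\tau.\tag{4.2}$$

Identify the piece with its Poisson process $\mathcal P$ of excursions, of intensity $\mathbf n$. For any Poisson process,
$$\mathbf E|F-\mathbf EF|\le2\int\mathbf E|F(\mathcal P+\mathsf e)-F(\mathcal P)|\,\mathbf n(d\mathsf e).\tag{4.3}$$
To see this for finite $\mathbf n$, pass from $\mathcal P$ to an independent copy by removing the old points and adding the new ones at independent uniform times. At each fixed time the configuration has the law of $\mathcal P$, so Mecke's formula gives (4.3). The general case follows by martingale convergence.

Work in the scale $\int\varphi^{-2}$. Let $m^*$ be the speed measure of the descents in this scale, and define $\kappa$ from $m^*$. Put $\Phi=|D|+\Gamma+e^{-L}\sup(|D|+\Gamma)$. Fix a base $a$ in one of the descents, and set
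$$h(b)=\mathbf E|F(\mathcal P+\mathsf e_{a,b})-F(\mathcal P)|,$$
where $\mathsf e_{a,b}$ has law $\mathbf N_{a,b}$ and is independent of $\mathcal P$.

Let $b<b'$ and $\delta=\kappa(a,b')-\kappa(a,b)$. Lemma 6 with $p=L$, together with (2.1), gives
$$|h(b')-h(b)|\le CL\delta\,\mathbf E\Phi(\mathcal P+\mathsf e_{a,b'})+Cc_FL^2\delta^2.$$
So $h$ is locally Lipschitz, $h(a)=0$, and almost everywhere
$$h'(b)\le CL\,\partial_b\kappa(a,b)\,\mathbf E\Phi(\mathcal P+\mathsf e_{a,b}).$$
Insert this in (4.3), and use $\int_b^\infty dy/(y-a)^2=1/(b-a)$ and Mecke's formula. The result is
$$\mathbf E|F-\mathbf EF|\le CL\,\mathbf E[\Xi\,\Phi],\qquad \Xi=\sum_{(a,b)\in\mathcal P}(b-a)\,\partial_b\kappa(a,b).$$

By (4.1), $(z-a)\,m^*([z,\infty))\le\tau$ for every base $a$ and every $z>a$. Hence each term of $\Xi$ satisfies
$$(b-a)\,\partial_b\kappa(a,b)=\frac1{b-a}\int_a^b(z-a)^2\,m^*(dz)\le\frac1{b-a}\int_a^b2(z-a)\,m^*([z,\infty))\,dz\le2\tau.$$
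By Fubini's theorem,
$$\mathbf E\Xi=\iint\kappa(a,b)\frac{da\,db}{(b-a)^2}=\tfrac12\mathbf ET\le L\tau,$$
where the integral runs over both descents. The exponential formula now gives $\mathbf Ee^{\Xi/2\tau}\le e^L$, so $\|\Xi\|_L\le CL\tau$. Another use of (2.1) proves (4.2).

Now assume $\|g\|_\infty\le1$. For bounded measurable $D$, define
$$\mathcal Q(D)=\inf\big\{\mathbf E[gF]+\Lambda\mathcal N(\Gamma):\ (F,D,\Gamma)\text{ admissible}\big\}.$$
By (4.2), $\mathcal Q\ge-\Lambda\mathcal N$. Since $(0,D,|D|)$ is admissible, $\mathcal Q\le\Lambda\mathcal N$. The functional $\mathcal Q$ is sublinear, so the Hahn–Banach theorem gives a linear functional $\phi\le\mathcal Q$. Applying this inequality to $(F,D,\Gamma)$ and $(-F,-D,\Gamma)$ gives
$$|\phi(D)-\mathbf E[gF]|\le\Lambda\mathcal N(\Gamma).$$

Finally, $|\phi|\le\Lambda\mathcal N$, and $\mathcal N$ is a sum of two seminorms. By Hahn–Banach again, $\phi=\phi_1+\phi_2$ with $|\phi_1(D)|\le\Lambda\mathbf E|D|$ and $|\phi_2(D)|\le\Lambda e^{-L}\sup|D|$. Therefore $\phi_1(D)=\mathbf E[g^\sharp D]$ for some $g^\sharp$ with $|g^\sharp|\le\Lambda$. ∎

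We also need to know that the skeleton does not determine the duration.

**Lemma 9.** *Let $1\le\tau\le N^3$. From any starting point, with probability at least $c$, the skeleton satisfies $\mathbf{Var}\,T\ge c\tau^2/L^2$.*

*Proof.* Put $s=\tau/(4L+2)$. For $1\le i\le4L+2$, let $y_i$ be the minimum of $X$ on $[(i-1)s,is]$. Consecutive $y_i$ are almost surely distinct.

Define $Qf(x)=E_x[f(X_{2s});\,y_1<y_2]$ on $L^2(m)$. By reversibility, $Q^*$ is the same operator with $y_1>y_2$. Thus $Q+Q^*$ is the transition operator for time $2s$, which is a contraction. Hence $\|e^{tQ}\|\le e^{t/2}$. Since $Q$ preserves positivity, taking $t=2L$ gives
$$\|Q^L\|\le L!\,(2L)^{-L}e^L\le e\sqrt L\,2^{-L}.$$

Let $p_t$ be the transition density with respect to $m$. Since $p_t(x,x)$ decreases in $t$, Tanaka's formula and Lemma 4 give
$$\|p_s(x,\cdot)\|^2_{L^2(m)}=p_{2s}(x,x)\le\frac1{2s}\int_0^{2s}p_t(x,x)\,dt=\frac{E_x|X_{2s}-x|}{4s}\le CL.$$

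The interval $J=[x-N^4,x+N^4]$ has mass at most $CN^{10}$. Also $2^{-L}\le N^{-6}$. So for large $N$,
$$P_x(y_1<\dots<y_{2L+1})\le\langle p_s(x,\cdot),Q^L1_J\rangle+Ce^{N^3-cN^4}\le\tfrac14.$$
The same bound holds for a decreasing run.

A sequence with no interior local maximum is monotone on its first half or on its second half. So with probability at least $1/2$, there is an $i$ with $y_i>\max(y_{i-1},y_{i+1})$. If also $T\ge\tau$, then $[(i-1)s,is]$ lies inside a single excursion of $\mathcal P$.

Thus $\mathcal P$ contains an excursion of duration at least $s$ with probability at least $1/(2e)$. The lemma follows because
$$\mathbf{Var}\,T=\mathbf E\sum_{\mathsf e\in\mathcal P}|\mathsf e|^2\ge s^2\,\mathbf P(\text{some }|\mathsf e|\ge s).\qquad∎$$

## 5. Absorbing a time shift

Fix $f$ as in Proposition 5, and put $F=f(\Pi(X))$. Define a random measure $\gamma$ and a process $D$ by
$$\gamma=\sum_k|\partial_kf(\Pi(X))|\,\Big(\operatorname*{osc}_{[k,k+1]}\bar X\Big)\,\delta_k,\qquad D_t=\sum_{k>t}\partial_kf(\Pi(X))\int\chi'(s-k)\bar X_s\,ds.$$
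Here $D_t$ is the response of $F$ to delaying the path after time $t$. We have $|D_s-D_t|\le C\gamma((s,t])$ for $s<t$, and $D_t=0$ for $t\ge N$. Put
$$\bar\gamma=2N^2\sup|\nabla f|_1\ \ge\gamma(\mathbb R),\qquad\mathcal G=E\gamma(\mathbb R)+Ne^{-L}\bar\gamma.$$

Let $\lambda$ be continuous and of finite variation, with $\lambda_0=0$. Then
$$\Big|\sum_k\partial_kf(\Pi(X))\int\bar X_t\,d\big(\chi(t-k)\lambda_t\big)-\int D_t\,d\lambda_t\Big|\le C\sum_k\gamma(\{k\})\int_k^{k+1}|d\lambda|.\tag{5.1}$$
To see this, write $\lambda_t=\lambda_k+(\lambda_t-\lambda_k)$ in the $k$th term. The parts with $\lambda_k$ sum to $\int D\,d\lambda$. In the remaining parts the integrator has total mass zero, so $\bar X_t$ can be replaced by $\bar X_t-\bar X_k$.

Suppose we delete from $X$ a set of times $\mathcal D\subset[s,s']$ of measure $\Delta$. Put $\lambda_t=|\mathcal D\cap[0,t]|$. The deletion changes $\Pi_k$ into
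$$\int\chi(t-\lambda_t-k)\,\bar X_t\,(dt-d\lambda_t)=\Pi_k(X)-\int\bar X_t\,d\big(\chi(t-k)\lambda_t\big)+O(N^2\Delta^2).$$
So (5.1) has the following consequence. Regard $F$ as a function of one piece, with the paths before and after that piece held fixed. If the piece and the time $t$ lie in $[s,s']$, then
$$\big(F,\ D_t,\ C\gamma([s-1,s'])\big)\ \text{ is admissible.}\tag{5.2}$$
Here $t$ and $s'$ may depend on the piece, since only their values on the longer path are used.

**Proposition 10.** *Let $1\le\tau\le2N$. Let $t_0=0$, and let $t_1<t_2<\cdots$ be a Poisson process of rate $1/\tau$, independent of $X$. Let $\omega_i$ be the piece of $X$ on $[t_{i-1},t_i]$. Suppose $|g|\le1$, and $\mathbf Eg=0$ for almost every skeleton from each starting point. Then*
$$\Big|E\sum_ig(\omega_i)D_{t_i}\Big|\le CL^{46}\,\mathcal G .$$

*Proof.* Only the indices with $t_{i-1}<N$ contribute, and their expected number is at most $N+1$. Fix $i$ and write $D=D_{t_i}$.

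**Step 1: cutting the future.** Put $K=L^{30}$, $n_*=\lceil\log_2N\rceil\le L$ and $\tau_n=2^n\tau$. Group $0$ is the single piece $\omega_i$. Using fresh independent exponential times, cut the path after $t_i$ into consecutive groups $n=1,\dots,n_*$, where group $n$ consists of $K$ pieces of scale $\tau_n$. Let $s_n$ be the time at which group $n$ ends, and put $\Gamma_n=\gamma([t_{i-1}-1,s_n])$.

Condition on the past at $t_{i-1}$, on the skeletons of all these pieces, and on the shifted path $(X_{s_{n_*}+t})_{t\ge0}$. Denote the conditional expectation again by $\mathbf E$. By the Markov property, the pieces are then independent and have the laws of Section 4.

By Lemma 9 and Chernoff's bound, given the past, the following two properties hold except with probability $CL^{31}e^{-L}$:

* all the skeletons are good;
* in each group $n\ge1$, the variances of the durations sum to at least $cK\tau_n^2/L^2$.

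The exceptional configurations contribute at most $CL^{31}\mathcal G$ after summation over $i$. So fix a configuration with both properties.

**Step 2: centred sums.** A *centred sum in group $n$* is a sum $G=\sum_jg_j$, where $g_j$ is a bounded centred function of the $j$th piece of that group. Put
$$[G]=\sum_j\|g_j\|_\infty,\qquad G^\sharp=\sum_jg_j^\sharp,\qquad\mathcal E_n=\mathbf E\Gamma_n+e^{-L}\bar\gamma.$$
Let $\Phi$ be a bounded function of the other groups. Apply Lemma 8 and (5.2) to one piece at a time, with the other pieces fixed. This gives
$$\big|\mathbf E[\Phi GF]-\mathbf E[\Phi G^\sharp D]\big|\le CL^2\tau_n\,[G]\,\|\Phi\|_\infty\,\mathcal E_n.\tag{5.3}$$

For the $j$th piece of group $n\ge1$, with duration $T$, take
$$g_j=T\wedge8L\tau_n-\mathbf E[T\wedge8L\tau_n].$$
Then $\|g_j^\sharp\|_\infty\le CL^3\tau_n^2$. Goodness gives $\mathbf E[T^2;\,T>8L\tau_n]\le Ce^{-L}\tau_n^2$. So Lemma 8, applied to the admissible triple $(T,1,0)$, yields
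$$\mathbf Eg_j^\sharp\ge\mathbf{Var}\,T-CL^3e^{-L}\tau_n^2.$$
Hence $v_n:=\sum_j\mathbf Eg_j^\sharp\ge cK\tau_n^2/L^2$. Define the centred sums
$$S_n=\frac{\tau_n}{v_n}\sum_jg_j,\qquad V_n=\frac1{v_n}\sum_j\big(\mathbf Eg_j^\sharp-g_j^\sharp\big).$$
They satisfy
$$S_n^\sharp=\tau_n(1-V_n),\qquad[S_n]\le CL^3,\qquad[V_n]\le CL^5,\qquad|V_n^\sharp|\le C_1L^7\tau_n,$$
with an absolute constant $C_1\ge1$. The $K$ summands of each of $S_n$ and $V_n$ are independent and bounded by $CL^5/K$. By Hoeffding's inequality,
$$\mathbf P\big(|S_n|>L^{-9}\text{ or }|V_n|>L^{-9}\big)\le4e^{-cL^2}\le e^{-L}.\tag{5.4}$$

**Step 3: passing to the next group.** Let $G$ be a centred sum in group $n<n_*$. Let $\Phi$, with $|\Phi|\le1$, depend only on earlier groups. Apply (5.3) to $\mathbf E[\Phi GS_{n+1}F]$ in two ways, once in group $n$ and once in group $n+1$. Comparing the results and dividing by $\tau_{n+1}$ gives
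$$\Big|\mathbf E[\Phi GD]-\mathbf E\Big[\Phi\frac{G^\sharp}{\tau_{n+1}}S_{n+1}D\Big]-\mathbf E[\Phi GV_{n+1}D]\Big|\le CL^5\,[G]\,\mathcal E_{n+1}.\tag{5.5}$$

For $n\ge1$ put
$$\alpha_n=\sup_\Phi|\mathbf E[\Phi S_nD]|,\qquad\beta_n=\sup_\Phi|\mathbf E[\Phi V_nD]|,$$
where $\Phi$ ranges over functions of groups $0,\dots,n-1$ with $|\Phi|\le1$. Use (5.5) with $G=S_n$ and with $G=V_n$. On the event in (5.4), use the deterministic bounds above and $|D|\le C\bar\gamma$. We obtain
$$\begin{aligned}\alpha_n&\le\tfrac12(1+L^{-9})\,\alpha_{n+1}+L^{-9}\beta_{n+1}+CL^8\mathcal E_{n+1},\\ \beta_n&\le C_1L^7\alpha_{n+1}+L^{-9}\beta_{n+1}+CL^{10}\mathcal E_{n+1}.\end{aligned}$$
So for large $N$, the quantity $U_n=\max\big(\alpha_n,\ \beta_n/(4C_1L^7)\big)$ satisfies
$$U_n\le\tfrac12(1+1/L)\,U_{n+1}+CL^8\mathcal E_{n+1}.$$

At the last group, $U_{n_*}\le CL^3\,\mathbf E\gamma(\mathbb R)$. At the first, (5.5) with $G=g(\omega_i)$ gives
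$$|\mathbf E[g(\omega_i)D]|\le CL^7U_1+CL^5\mathcal E_1.$$
Since $(1+1/L)^{n_*}\le e$ and $2^{n_*}\ge N$, iteration yields
$$|\mathbf E[g(\omega_i)D]|\le CL^{15}\Big(\frac1N\mathbf E\gamma(\mathbb R)+e^{-L}\bar\gamma+\sum_{n=1}^{n_*}2^{-n}\,\mathbf E\Gamma_n\Big).\tag{5.6}$$

**Step 4: summing over $i$.** The cutting times are independent of $X$, and hence of $\gamma$. The length $s_n-t_{i-1}$ is independent of $t_{i-1}$ and has mean at most $2K2^n\tau$. So a fixed integer $k$ lies in $[t_{i-1}-1,s_n]$ for at most $CK2^n$ values of $i$ on average. Therefore
$$\sum_iE\Gamma_n\le CK2^n\,E\gamma(\mathbb R).$$
The factor $2^n$ cancels the factor $2^{-n}$ in (5.6). Summing (5.6) over the indices with $t_{i-1}<N$ and taking expectations gives at most $CL^{15}Kn_*\,\mathcal G\le CL^{46}\mathcal G$. ∎

## 6. Proof of Proposition 5

Differentiating $\Pi_k(X^\theta)=\int\chi(A_s^\theta-k)\bar B_s\,dA^\theta_s$ gives
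$$\partial_\theta\Pi_k=\int\bar X_t\,d\big(\chi(t-k)M_t\big).$$
This is bounded locally uniformly in $\theta\in(0,1)$, so we may differentiate under the expectation.

By Lemma 4, $\sup_xE_x\int_0^t|dM|\le2t+2$. Khas'minskii's moment bound for additive functionals then gives $\|\int_0^t|dM|\|_L\le L(2t+2)$. In particular, the variation of $M$ over a piece of scale 1 has $L^L$ norm at most $CL^2$.

We use the following consequence of the truncation behind (2.1). Let $J_1,J_2,\ldots$ be consecutive half-open unit intervals, or the time intervals of consecutive pieces of a fixed scale at least 1. Suppose $Z_i\ge0$ has $L^L$ norm at most $z$, conditionally on the past at the start of $J_i$. Then
$$E\sum_iZ_i\,\gamma(J_i)\le Cz\,\mathcal G.\tag{6.1}$$

For $0\le j\le n_*$, let $(t_{j,i})_i$ be a Poisson process of rate $2^{-j}$, independent of $X$, with level $j$ a thinning of level $j-1$. Let $\omega_{j,i}$ be the corresponding pieces. By (5.1) with $\lambda=M$, and by (6.1),
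$$\frac d{d\theta}EF=E\sum_iM(\omega_{0,i})D_{t_{0,i}}+O(L^2\mathcal G).\tag{6.2}$$

Let $\mu_j(\omega)$ be the conditional mean of $M$ for a piece of scale $2^j$ with the same skeleton as $\omega$. By Lemma 7 and Jensen's inequality, $\|\mu_j\|_L\le CL$ from every starting point. Put
$$R_j=E\sum_i\mu_j(\omega_{j,i})D_{t_{j,i}}.$$

Define $g_0=M-\mu_0$. For $j\ge1$, define
$$g_j(\omega)=E\Big[\sum_{\omega'}\mu_{j-1}(\omega')\,\Big|\,\omega\Big]-\mu_j(\omega),$$
where the sum is over the level-$(j-1)$ pieces that make up the level-$j$ piece $\omega$.

The number of these subpieces is geometric with mean 2, and is independent of the sequence of level-$(j-1)$ pieces. So $\sum_{\omega'}|\mu_{j-1}(\omega')|$ and $g_j$ have $L^L$ norms at most $CL^2$. The number and skeletons of the subpieces determine the skeleton of $\omega$. So $\mathbf Eg_j=0$ by the tower property.

By (6.1), for $j\ge1$,
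$$R_{j-1}-R_j=E\sum_ig_j(\omega_{j,i})D_{t_{j,i}}+O(L^2\mathcal G).$$
Combining this with (6.2) gives
$$\frac d{d\theta}EF=\sum_{j=0}^{n_*}E\sum_ig_j(\omega_{j,i})D_{t_{j,i}}+R_{n_*}+O(L^3\mathcal G).$$

Truncate $g_j$ at $CL^2$ and recentre it given the skeleton. This changes it by at most $CL^2e^{-L}$ in $L^1$, from every starting point. Proposition 10 then bounds the $j$th term by $CL^{48}\mathcal G$.

The number of level-$n_*$ pieces that start before time $N$ is independent of $X$ and has mean at most 2. So the same truncation gives $|R_{n_*}|\le CL\mathcal G$. Altogether,
$$\Big|\frac d{d\theta}EF\Big|\le CL^{49}\mathcal G.$$

Finally, by Lemma 4, all the oscillations in $\gamma$ are at most $CL$, except with probability $Ne^{-L}$. Since $e^{-L}\le N^{-10}$,
$$\mathcal G\le CL\,E|\nabla f(\Pi(X))|_1+CN^{-7}\sup|\nabla f|_1.$$
This proves Proposition 5, and hence Theorem 1. ∎

## 7. Proofs of the corollaries

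*Proof of Corollary 2.* The chain $Y$ has speed measure $\tilde m=\sum_i\big(\int\phi_i\,dm\big)\delta_{x_i}$. Let $\rho$ vanish on the grid and, on each cell, equal the mean exit time of $X$ from that cell. Then $0\le\rho\le h^2$.

Inside each cell, $\rho''=-m$. At $x_i$, the derivative $\rho'$ jumps by $\int\phi_i\,dm-m(\{x_i\})$. So $\rho''=\tilde m-m$, and (a) holds with $u=h^2$.

**Part 1.** Apply Theorem 1 with $r=h/\sqrt{c_0}$.

**Part 2.** For small $h$, the mesh condition forces a cell containing $z$ to have length $O(h(1+|z|))$. If $I$ is bounded, use Part 1. Otherwise there is at most one reflecting endpoint, which we may place at $0$.

For $q\ge1$, the function $v=(1+z^2)^q$ satisfies $v''\,dz\le C_qv\,dm$. The generator of $Y$ applied to $v$ at $x_i$ equals $\int\phi_iv''\,dz\big/\int\phi_i\,dm$, which is at most $C_q'v(x_i)$. So a suitably discounted $v$ is a supermartingale for both processes. Their suprema on $[0,T]$ therefore have all moments bounded, uniformly in $h$.

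Let $R=h^{-\eta/2}$. Stop both processes at the first grid points beyond $\pm R$, where these exist. By the moment bounds, this changes each process by $O(h)$ in $W_p^T$. Theorem 1 applies to the stopped processes with $r=O(Rh)$, which gives the claim.

**Part 3.** Take the endpoints of $I$, the $n-1$ points that divide $I$ equally, and $n-1$ quantiles of $m$. Every open cell then has length at most $|I|/n$ and mass at most $m(I)/n$. So the mesh is $O(1/n)$, and Part 1 applies.

Conversely, suppose a continuous path stays within $\delta$ of a set of $2n$ points. Then its range has length at most $4n\delta$. So $W_1^T$ is at least the expected range of $X$ on $[0,T]$ divided by $4n$. ∎

*Proof of Corollary 3.* Write $b$ for the drift, $\sigma^2$ for the diffusion coefficient and $\varrho$ for the stickiness parameter. The generator $G_h$ of Scheme 2 uses central differences in the interior. It jumps from $0$ to $h$ at rate
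$$\frac{\varrho}{h+h^2(\varrho-b(0))/\sigma^2(0)}.$$

Let $s$ be the scale function of $X$, normalised by $s(0)=0$ and $s(1)=1$. Let $V(x)$ be the mean time to reach $x$ from $0$. Define $s_h$ and $V_h$ in the same way for $Y$.

The functions $s$ and $V$ are $C^4$, with $bV'+\frac12\sigma^2V''=1$ on $[0,1]$ and $\varrho V'(0)=1$. Taylor expansion gives $G_hs=O(h^2)$ at interior grid points. It also gives $G_hV=1+O(h^2)$ at all non-absorbing grid points, including $0$. By Dynkin's formula, $V_h=V+O(h^2)$ on the grid, and then $s_h=s+O(h^2)$ there.

The processes $s(X)$ and $s_h(Y)$ are in natural scale on $[0,1)$, reflecting at $0$. For such a process with speed measure $m$, the mean time to reach a point $y$ from $0$ is $\int_{[0,y]}(y-z)\,m(dz)$, a second primitive of $m$.

For $s(X)$ this primitive is the $C^2$ function $V\circ s^{-1}$. For $s_h(Y)$ it is the piecewise linear interpolation of the points $(s_h(x_i),V_h(x_i))$. The two differ by $O(h^2)$, so (a) holds with $u=O(h^2)$. The speed measure of $s(X)$ dominates a multiple of Lebesgue measure, so (b) holds with $r=O(h)$. Apply Theorem 1 and use that $s^{-1}$ is Lipschitz. ∎
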